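\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Qut}{Qut}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\newcommand{\fwr}{\mathbin{\wr_\ast}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calS}{\mathcal{S}}
\setlist[enumerate]{label=\roman*.}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\title{Quantum Automorphism Groups of Planar Graphs}
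\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly which compact quantum groups are quantum automorphism groups of planar graphs, giving a quantum analogue of a theorem of Babai. They are built from quantum symmetric groups and finite subgroups of $O(3)$ by a signed version of the free inhomogeneous wreath product. The main step is a classification in the $3$-connected case. We also show that a planar graph has quantum symmetry if and only if it has two non-trivial automorphisms with disjoint supports, and that this can be decided in polynomial time.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{DFKRZ}, van Dobben de Bruyn, Freslon, Kar, Roberson and Zeman introduced the \emph{free inhomogeneous wreath product}, an extension of Bichon's free wreath product \cite{Bic04}. Their main theorem uses it to reduce the quantum automorphism group $\Qut(X)$ of a connected graph to those of its blocks, in any hereditary class where quantum isomorphic graphs are isomorphic. This computes $\Qut(X)$ for outerplanar graphs. Other classes for which the computation is known include forests \cite{DKRSZ,Meu}, cographs \cite{Meu} and block graphs \cite{FMP2}.

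The reduction also applies to planar graphs, but the biconnected planar case was left open in \cite{DFKRZ}. The classical automorphism groups of planar graphs were described by Babai \cite{Bab}, and in inductive form by Klav\'ik, Nedela and Zeman \cite{KNZ}. On the quantum side, Meunier \cite{Meu} proved that two quantum isomorphic planar graphs are isomorphic. Garc\'ia, Montealegre, R\'ios-Wilson and Valenzuela \cite{GMRV} recently showed that planar graphs have Weisfeiler--Leman dimension two, so it is enough that one of the two graphs be planar. However, the Weisfeiler--Leman algorithm gives no direct information on the commutativity of $C(\Qut(X))$, and we do not use \cite{GMRV}.

In this paper, we settle the problem for all planar graphs.

Our first result, Theorem~\ref{thm:poly}, classifies the quantum automorphism groups of $3$-connected planar graphs, with the colourings and commutation constraints that an induction requires. For an uncoloured $3$-connected planar graph $X$, it says that $\Qut(X)$ is either $\Aut(X)$ or one of
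\begin{equation}\label{eq:list}
\begin{gathered}
\bbS_4^+,\qquad \bbS_4^+\times\Z_2,\qquad H_3^+,\qquad H_2^+,\qquad H_2^+\times\Z_2,\\
\Z_2*\Z_2,\qquad (\Z_2*\Z_2)\times\Z_2,\qquad D_n*\Z_2\quad(n\geq3,\ n\neq4),
\end{gathered}
\end{equation}
all of which occur. The idea is to realise $X$ as a convex polytope and to show that $\Qut(X)$ acts faithfully on the three coordinate functions. For this we combine the planar homomorphism counts of Man\v{c}inska and Roberson \cite{MR} with the matrices attached to polytopes by Lov\'asz \cite{Lov} and Izmestiev \cite{Izm}. Winter \cite{Win} used these matrices in a similar way for classical symmetries.

Next, in Section~\ref{sec:conn}, we decompose $\Qut(X)$ along separators of size at most two. A subgraph attached at two vertices can be turned around, which has no counterpart for cut vertices. We account for this by a \emph{signed} version of the product of \cite{DFKRZ}, defined in Section~\ref{sec:prod}.

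Finally, we prove our main result, Theorem~\ref{thm:main}. It is an exact inductive characterisation of the quantum automorphism groups of planar graphs, and its proof computes $\Qut(X)$ for any given planar $X$. We also prove that Schmidt's sufficient condition for quantum symmetry \cite{Sch} is necessary for planar graphs, and can be tested in polynomial time (Theorem~\ref{thm:schmidt}). In the terminology of \cite{Meu}, planar graphs satisfy the Schmidt alternative. For general graphs the condition is not necessary \cite{DRS}, and quantum symmetry is undecidable \cite{DS}.

\section{Preliminaries}

\subsection{Graph theory}

Graphs are finite, simple and vertex coloured; an uncoloured graph has a single colour. A \emph{decorated graph} is a graph with a distinguished set of \emph{rigid} edges and a colour for each orientation of each rigid edge. The \emph{type} of a pair $(v,v')$ is the colour of $v$ if $v=v'$. Otherwise it records whether the pair is a non-edge, an ordinary edge or a rigid edge, and in the last case its colour. Isomorphisms preserve types. Two non-trivial automorphisms are \emph{independent} if their supports are disjoint and are not joined by a rigid edge.

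The \emph{torso} of $B\subseteq V(X)$ is obtained from $X[B]$ by joining any two vertices that have neighbours in the same component of $X-B$. We use Tutte's decomposition \cite{Tut,HT} in the following form. A biconnected graph $C$ with at least three vertices has an $\Aut(C)$-invariant tree-decomposition in which adjacent bags meet in a pair of vertices separating $C$. Each bag $B$ is either such a pair, or its torso is a cycle or a $3$-connected minor of $C$ and every component of $C-B$ has two neighbours.

\begin{theorem}[Mani; Lov\'asz, Izmestiev]\label{thm:real}
Let $X$ be a $3$-connected planar graph and $G\leq\Aut(X)$. There are an embedding $G\leq O(3)$ and a convex polytope in $\R^3$ with graph $X$ and vertices $x_v$ such that $gx_v=x_{gv}$, the origin is an interior point, and $\sum_vx_vx_v^T=I$. Moreover, if $\Phi$ is the matrix with rows $x_v^T$, then the column space of $\Phi$ is the kernel of a real symmetric $G$-invariant matrix $M$ supported on the diagonal and the edges of $X$.
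\end{theorem}

\begin{proof}
By \cite{Mani}, $X$ is the graph of a polytope whose isometries induce all automorphisms of $X$. Move the barycentre of its vertices to the origin and apply $(\sum_vx_vx_v^T)^{-1/2}$, which commutes with $G$. Let $M$ be the Hessian, at $c=(1,\dots,1)$, of the volume of $\{\xi:\langle\xi,x_v\rangle\leq c_v\text{ for all }v\}$. It is $G$-invariant by construction, and has the stated support and kernel by \cite[Theorem~2.4]{Izm}.
\end{proof}

Since the origin is interior, a ray from the origin contains at most one vertex, and no edge passes through the origin.

\subsection{Quantum Automorphism Groups of Graphs}

We follow \cite{DFKRZ} for compact quantum groups and their free products, and work with universal $C^*$-algebras. We write $D_n$ for the dihedral group of order $2n$ and $H_n^+=\Z_2\fwr\bbS_n^+$. The algebra $C(H_n^+)$ is universal for self-adjoint elements $r_{ij}$ whose squares form a magic unitary.

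A \emph{quantum isomorphism} between decorated graphs $X$ and $Y$ is a magic unitary $u=[u_{vw}]$, indexed by $V(X)\times V(Y)$, such that
\begin{enumerate}
\item $u_{vw}u_{v'w'}=0$ whenever $(v,v')$ and $(w,w')$ have different types;
\item $u_{vw}$ and $u_{v'w'}$ commute whenever $vv'$ is rigid.
\end{enumerate}
For $Y=X$, the universal such matrix is the fundamental representation of a quantum permutation group $\Qut(X)$. Without rigid edges this is Banica's definition \cite{Ban}, and the second relation is the one used by Bichon \cite{Bic03}. We say that $X$ \emph{has quantum symmetry} if $C(\Qut(X))$ is not commutative.

If $\rho,\rho'$ are independent automorphisms, then $X$ has quantum symmetry \cite{Sch}. Indeed, letting $\langle\rho\rangle$ and $\langle\rho'\rangle$ act on their respective supports gives a quantum automorphism whose entries generate $C(\langle\rho\rangle)*C(\langle\rho'\rangle)$.

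For a magic unitary $u$ and scalar matrices $C,C'$ we have
\[ (Cu-uC')_{vw'}=\sum_{w,v'}(C_{vv'}-C'_{ww'})u_{vw}u_{v'w'}. \]
Multiplying by $u_{vw}$ on the left and $u_{v'w'}$ on the right gives the standard equivalence
\begin{equation}\label{eq:comm}
Cu=uC'\iff u_{vw}u_{v'w'}=0\text{ whenever }C_{vv'}\neq C'_{ww'}.
\end{equation}
In particular, the algebra of matrices commuting with $u$ contains the all-ones matrix $J$, and is closed under transposition and entrywise operations.

The next lemma is a rooted version of \cite[Corollary~A.15]{Meu}, and uses the same counting argument, which goes back to Lov\'asz.

\begin{lemma}\label{lem:orbits}
Let $u$ be a quantum isomorphism between planar decorated graphs $X$ and $Y$. If $v,v'$ are equal or adjacent and $u_{vw}u_{v'w'}\neq0$, then some isomorphism $X\to Y$ maps $(v,v')$ to $(w,w')$. In particular, every $\Aut(X)$-invariant matrix supported on the diagonal and the edges commutes with the fundamental representation of $\Qut(X)$.
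\end{lemma}

\begin{proof}
Homomorphisms are required to preserve the types of vertices and oriented edges. Let $F$ be a planar decorated graph with equal or adjacent roots $a,a'$. Let $T_F^X(v,v')$ count the homomorphisms $F\to X$ taking $(a,a')$ to $(v,v')$. Then $T_F^Xu=uT_F^Y$; see \cite{MR}, and \cite{CY} for coloured structures. To recall why, draw $F$ with the roots on the outer face, attach a half-line going up from $a$ and one going down from $a'$, and cut the drawing into horizontal strips. This writes $T_F$ as a composition of tensor products of indicator matrices of types and maps $e_v^{\otimes k}\mapsto e_v^{\otimes l}$. All of these are intertwined by the tensor powers of $u$.

So $T_F^X(v,v')=T_F^Y(w,w')$ by \eqref{eq:comm}. Let $F$ and $H$ run over the isomorphism classes of rooted subgraphs of $(X,v,v')$ and $(Y,w,w')$, containing the root edge if there is one. Sorting homomorphisms by their images gives
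\[ T_F^X(v,v')=\sum_H\operatorname{sur}(F,H)\operatorname{sub}(H,X), \]
and likewise for $Y$. Here $\operatorname{sur}$ counts rooted homomorphisms that are surjective on vertices and edges, and $\operatorname{sub}$ counts rooted subgraphs. When the graphs are ordered by $|V|+|E|$, the matrix $\operatorname{sur}$ is triangular with non-zero diagonal. Hence $\operatorname{sub}(H,X)=\operatorname{sub}(H,Y)$ for all $H$. Each of the two rooted graphs is therefore a subgraph of the other, so they are isomorphic. The last claim follows from \eqref{eq:comm}.
\end{proof}

In particular, recolouring a planar graph by the orbits of $\Aut(X)$ does not change $\Qut(X)$.

\section{The Signed Free Inhomogeneous Wreath Product}\label{sec:prod}

A \emph{signed quantum group} is a pair $(\bbG,s)$, where $s\in C(\bbG)$ is a self-adjoint unitary with $\Delta(s)=s\otimes s$. We allow $s=1$. A \emph{signed action} of a quantum permutation group $\bbH$ on a finite set $\Omega$ is a representation $t=[t_{\alpha\beta}]_{\alpha,\beta\in\Omega}$ with self-adjoint entries whose squares $h_{\alpha\beta}=t_{\alpha\beta}^2$ form a magic unitary. Then $h$ is also a representation.

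\begin{construction}\label{con:prod}
Let $t$ be a signed action of $\bbH$ that is block diagonal for a partition $\Omega=\bigsqcup_i\Omega_i$, and let $(\bbG_i,s_i)$ be signed compact matrix quantum groups. For $\alpha\in\Omega_i$, take a copy of $C(\bbG_i)$ with fundamental representation $g^{(\alpha)}$ and sign $s^{(\alpha)}$. The algebra of the \emph{signed product} of the $(\bbG_i,s_i)$ by $\bbH$ is the quotient of the free product of $C(\bbH)$ and these copies by the relations
\[ [g^{(\alpha)}_{pq},h_{\alpha\beta}]=0,\qquad s^{(\alpha)}h_{\alpha\beta}=t_{\alpha\beta}. \]
\end{construction}

The first relations define the free inhomogeneous wreath product, a compact quantum group having $[h_{\alpha\beta}g_{pq}^{(\alpha)}]$ as a representation \cite[Section~3]{DFKRZ}. (To match the setting there, split the $\Omega_i$ into orbits, and add orbits carrying the trivial group so that $\bbH$ acts faithfully.) The second relations equate two of its representations, so the comultiplication descends to the quotient. They are equivalent to $s^{(\alpha)}=\sum_\beta t_{\alpha\beta}$.

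\begin{lemma}\label{lem:assoc}
Let $\bbH$ be a signed product of signed quantum groups $\bbH_j$ by $\bbK$, where $\bbK$ acts on $\bigsqcup_j\Theta_j$ with magic unitary $\kappa$. Let $\bbF_j$ be a signed product by $\bbH_j$ for a signed action on $\Lambda_j$, and give $\bbF_j$ the sign of $\bbH_j$. Let $\bbH$ act on $\bigsqcup_j\Theta_j\times\Lambda_j$ by
\[ t_{\theta\lambda,\theta'\lambda'}=\kappa_{\theta\theta'}t^{(\theta)}_{\lambda\lambda'}, \]
and place at $(\theta,\lambda)$ the quantum group placed at $\lambda$. The resulting signed product by $\bbH$ is isomorphic to the signed product of the $\bbF_j$ by $\bbK$.
\end{lemma}

\begin{proof}
The generators are the same. Summing over $\lambda'$ or $\theta'$ shows that an element commutes with all $\kappa_{\theta\theta'}h^{(\theta)}_{\lambda\lambda'}$, for fixed $(\theta,\lambda)$, if and only if it commutes with all $\kappa_{\theta\theta'}$ and all $h^{(\theta)}_{\lambda\lambda'}$. On both sides, the sign relation at $(\theta,\lambda)$ is $s^{(\theta\lambda)}=\sum_{\lambda'}t^{(\theta)}_{\lambda\lambda'}$. So the algebras agree, and they have the same generating representations.
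\end{proof}

Two special cases will suffice to state the main theorem. First, we write $(\bbG,s)\fwr\bbS_n^+$ for the signed quantum group obtained from $\bbG\fwr\bbS_n^+$ by imposing $s^{(1)}=\dots=s^{(n)}$, with this element as its sign. For $s=1$ it is $\bbG\fwr\bbS_n^+$. For $s\neq1$ it is the signed product by $\bbS_n^+\times\Z_2$ with $t=\sigma h$, where $\sigma$ is the sign of $\Z_2$. This is a free wreath product with amalgamation, as studied in \cite{Fre,FT}. The second case is the following.

\begin{definition}
A \emph{frame} consists of a finite group $G\leq O(3)$, a finite invariant subset $\Omega$ of the unit sphere, possibly empty, and an invariant choice of tangent lines at the points of some of its orbits $\Omega_i$. Orient these lines arbitrarily. Let $t_{\alpha\beta}(g)=0$ if $g\beta\neq\alpha$. Otherwise, let it be $-1$ if $g$ maps the line at $\beta$ to the reverse of the line at $\alpha$, and $1$ in all other cases. A \emph{spherical product} is a signed product for this action of $G$. We require $s_i\neq1$ on orbits with lines, and replace $s_i$ by $1$ on the others.

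The frame and the product are \emph{rooted} if $G$ fixes a point $o\notin\Omega$ of the sphere. We then give the product either the sign $1$, or the character of $G$ on an invariant tangent line at $o$.
\end{definition}

For $G$ trivial we obtain free products, and the operation of replacing a sign by $1$. Suppose that $G$ is generated by a reflection, and take at $o$ the line perpendicular to the mirror. We call the result a \emph{mirror product}. A point on the mirror without a line contributes a free factor $\bbG_i$. A point on the mirror with a perpendicular line contributes a factor $\bbG_i$ amalgamated over the sign. A pair of points off the mirror, without lines, contributes a factor $\bbG_i\fwr\Z_2$ amalgamated over the sign.

\section{Quantum automorphism groups of 3-connected planar graphs}

In this section, $X$ is a $3$-connected planar decorated graph, $G=\Aut(X)$, and $u$ is the fundamental representation of $\Qut(X)$. We fix $x_v$, $\Phi$ and $M$ as in Theorem~\ref{thm:real}. Let $\calA_v$ be the commutative algebra spanned by row $v$ of $u$, and put
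\[ q=\Phi^Tu\Phi\in M_3(C(\Qut(X))). \]

\begin{lemma}\label{lem:lin}
The following hold.
\begin{enumerate}
\item The matrix $q$ is a unitary representation with self-adjoint entries, and the entries of $x_v^Tq$ generate $\calA_v$ as a unital algebra. In particular, $q$ generates $C(\Qut(X))$.
\item Every $G$-equivariant map $f\colon V(X)\to\R^3$ satisfies $f(v)^Tq=\sum_wu_{vw}f(w)^T$. Hence $q$ commutes with the commutant of $G$; if $G$ fixes $\xi$, then $\xi^Tq=\xi^T$; and if $G_v$ fixes $\xi$, then $\xi^Tq$ has entries in $\calA_v$.
\item Let $W\subseteq\R^3$ be $G$-invariant, let $r$ be the corresponding block of $q$, and let $p_v$ be the projection of $x_v$ to $W$. If the $p_vp_v^T$ span the symmetric matrices on $W$, then the entries of $r$ commute.
\item If $\rho\in O(3)$ agrees on the two ends of each edge with some element of $G$, then $\rho\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
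\textit{i.} By Lemma~\ref{lem:orbits}, $u$ commutes with $M$, hence with the projection $\Phi\Phi^T$ onto $\ker M$. So $q$ is a subrepresentation, with $\Phi q=u\Phi$ and $q\Phi^T=\Phi^Tu$. That is,
\begin{equation}\label{eq:q}
x_v^Tq=\sum_wu_{vw}x_w^T,\qquad qx_w=\sum_vu_{vw}x_v.
\end{equation}
As the points $x_w$ are distinct, each $u_{vw}$ is a polynomial in the entries of $x_v^Tq$.

\textit{ii.} A vertex and its neighbours span $\R^3$, so $f(v)=\sum_wC_{vw}x_w$ for some $C$ supported on the diagonal and the edges. By averaging we may take $C$ to be $G$-invariant. Then $C\Phi q=Cu\Phi=uC\Phi$ by Lemma~\ref{lem:orbits}, which is the formula. For the consequences, take $f(v)=Tx_v$ with $T$ in the commutant, take $f$ constant, and take $f(gv)=g\xi$ with $f=0$ outside $Gv$.

\textit{iii.} By \eqref{eq:q}, the entries of $p_v^Tr$ commute, and so do those of $rp_w$. Their commutators are linear in $p_vp_v^T$ and $p_wp_w^T$, respectively. Therefore
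\[ [r_{ik},r_{jl}]+[r_{jk},r_{il}]=0\qquad\text{and}\qquad[r_{ik},r_{jl}]+[r_{il},r_{jk}]=0. \]
Adding these gives the claim.

\textit{iv.} The map $\rho$ permutes the vertices and preserves the types of vertices and oriented edges. So it agrees with an element of $G$ on all vertices, and these span $\R^3$.
\end{proof}

\begin{theorem}\label{thm:poly}
If $G$ has no pair of independent automorphisms, then $\Qut(X)=G$. Otherwise, one of the following holds.
\begin{enumerate}
\item $X$ is the tetrahedron, the triakis tetrahedron or the cube, without rigid edges. For the cube with a single colour $\Qut(X)=\bbS_4^+\times\Z_2$, and otherwise $\Qut(X)=\bbS_4^+$.
\item $X$ is the octahedron with a single colour and no rigid edges, and $\Qut(X)=H_3^+$.
\item There are non-zero orthogonal subspaces $W_1,\dots,W_m$, with $m\in\{2,3\}$, such that $G$ is generated by the maps $\rho_i$ equal to $-1$ on $W_i$ and to $1$ on $W_i^\perp$. The quantum group $\Qut(X)$ is the dual of
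\[ \Gamma=\langle s_1,\dots,s_m\mid s_i^2=1,\ s_is_j=s_js_i\text{ unless $\rho_i,\rho_j$ are independent}\rangle. \]
\item $X$ is a bipyramid with no rigid edge at an apex, and $\Qut(X)=K*\Z_2$. Here $K$ is the cyclic or dihedral automorphism group of the equator, and $\Z_2$ exchanges the apexes.
\item In suitable coordinates, every vertex lies in $e_1^\perp\cup e_2^\perp$, the group $G$ induces $D_4$ on $e_3^\perp$, and the coordinate reflections $\rho_1,\rho_2$ are independent elements of $G$. If $\rho_3\notin G$, then $\Qut(X)=H_2^+$. If $\rho_3\in G$, then $\Qut(X)$ is $H_2^+*\Z_2$ when $\rho_1,\rho_3$ are independent, and $H_2^+\times\Z_2$ when they are not.
\end{enumerate}
\end{theorem}

\begin{proof}
Independent automorphisms give quantum symmetry. So we assume that $C(\Qut(X))$ is not commutative, and show that one of \textit{i}--\textit{v} holds and that there is an independent pair.

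\smallskip
\emph{Case I: $G$ is irreducible on $\R^3$.} By the classification of the finite subgroups of $O(3)$, the group $G$ contains the tetrahedral rotation group $A_4$, which we put in standard coordinates. Under $A_4$, the real symmetric matrices split into three inequivalent irreducible spaces: the scalars, the traceless diagonal matrices, and the matrices with zero diagonal. The span of the $x_vx_v^T$ is invariant and contains $I$, and it is proper by Lemma~\ref{lem:lin}~\textit{iii}. So either all vertices lie on the three coordinate axes, or all lie on the four lines spanned by $(\pm1,\pm1,\pm1)$.

Vertices on the same line have the same algebra $\calA_v$, and $A_4$ is transitive on unordered pairs of lines. A rigid edge would thus make all the $\calA_v$ commute, so there is none.

With three lines, $X$ is the octahedron with a single colour. Its complement is three disjoint edges, so $\Qut(X)=H_3^+$. Two coordinate reflections are independent.

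With four lines, the vertices form one or two $A_4$-orbits of size four. One orbit gives $K_4$ and $\bbS_4^+$. Otherwise write the orbits as $\{v_i\}$ and $\{w_i\}$, with $w_i$ opposite to $v_i$. Since $A_4$ is $2$-transitive and $X$ is connected, $v_iw_j$ is an edge exactly when $i\neq j$. Each orbit is a clique or has no edges, and they are not both cliques, as $X$ has at most $18$ edges. So $X$ is the cube or the triakis tetrahedron. If colours or degrees distinguish the orbits, then the quantum automorphisms are the matrices $\kappa\oplus\kappa$ with $\kappa$ a magic unitary, and we get $\bbS_4^+$. The cube $K_4\times K_2$ with a single colour has $\bbS_4^+\times\Z_2$, with the product action \cite{BB}. In each case the transpositions $(12)$ and $(34)$ are independent.

\smallskip
\emph{Case II: $G$ is diagonal in some orthonormal basis.} By Lemma~\ref{lem:lin}~\textit{ii}, $q$ is diagonal. It equals $1$ on the vectors fixed by $G$, and it equals a group-like self-adjoint unitary $s_i$ on the isotypic space $W_i$ of each non-trivial character $\chi_i$. The characters $\chi_1,\dots,\chi_m$ generate the dual of $G$. They form a basis of it, unless $G$ consists of the four diagonal matrices of determinant $1$.

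In that exceptional case, no stabiliser $G_v$ is trivial, since otherwise $q$ would have entries in $\calA_v$. So all vertices lie on the axes. On each coordinate plane, $\diag(-1,1,1)$ agrees with an element of $G$. This contradicts Lemma~\ref{lem:lin}~\textit{iv}.

Thus $G=\langle\rho_1,\dots,\rho_m\rangle$. Put $J_v=\{i:\rho_iv\neq v\}$. The algebra $\calA_v$ is generated by the $s_i$ with $i\in J_v$, so the $s_i$ satisfy the relations of $\Gamma$. In particular, some pair $\rho_i,\rho_j$ is independent. Conversely, define a magic unitary over $C^*(\Gamma)$ by
\begin{equation}\label{eq:cox}
u_{v,gv}=\prod_{i\in J_v}\tfrac12(1+\chi_i(g)s_i),
\end{equation}
with zeros between different orbits. If $u_{v,gv}u_{w,g'w}\neq0$, then $\chi_i(g)=\chi_i(g')$ for $i\in J_v\cap J_w$. So a single element of $G$ maps $(v,w)$ to $(gv,g'w)$. The rows at the ends of a rigid edge commute by the definition of $\Gamma$. Hence \eqref{eq:cox} is a quantum automorphism, and its matrix $q$ equals $s_i$ on $W_i$. This proves \textit{iii}.

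\smallskip
\emph{Case III: $G$ preserves $\R e_3$ and is irreducible on $e_3^\perp$.} Write $x_v=(p_v,z_v)$ and $q=r\oplus s$. We use the following observation.
\begin{itemize}
\item[$(*)$] Suppose that $p_v\neq0$. If $z_v\neq0$, or $G_v$ fixes $e_3$, or a rigid edge joins $v$ to some $w$ with $z_w\neq0$, then $s$ commutes with the entries of $r$.
\end{itemize}
Indeed, the hypothesis then holds for every $gv$. By Lemma~\ref{lem:lin}, $s$ commutes with the entries of $p_{gv}^Tr$, and the $p_{gv}$ span the plane.

Suppose first that the entries of $r$ commute. Then $s$ does not commute with all of them. By $(*)$, every vertex lies in $e_3^\perp$ or in $\R e_3$, so $X$ is a bipyramid. Also by $(*)$, no edge at an apex is rigid, and the stabiliser of each vertex of the equator exchanges the apexes. So $\rho_3\in G$ by Lemma~\ref{lem:lin}~\textit{iv}. The apexes form an orbit, joined to all other vertices by ordinary edges. Hence $\Qut(X)$ is the free product of $\Z_2$ with the quantum automorphism group of the equator. The latter is generated by $r$, so it is classical. This is \textit{iv}, and $\rho_3$ is independent of any non-trivial element of $K$.

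From now on, the entries of $r$ do not commute. By Lemma~\ref{lem:lin}~\textit{iii}, the $p_v$ lie on two lines. These are perpendicular because $\sum_vp_vp_v^T=I$, and we take them to be $\R e_1$ and $\R e_2$. The image of $G$ in $D_4$ is irreducible, so it contains a rotation of order four. Squaring a preimage gives $\rho_1\rho_2\in G$.

If $p_v$ is a non-zero multiple of $e_i$, then $\calA_v$ contains row $i$ of $r$. By \eqref{eq:q} and Lemma~\ref{lem:orbits}, this row has the form $(P_1-P_2,P_3-P_4)$ for projections $P_l$ summing to $1$. As $r$ is unitary, it satisfies the relations of $H_2^+$. Call an edge $vw$ \emph{crossing} if $0\neq p_v\in\R e_1$ and $0\neq p_w\in\R e_2$. The two rows of $r$ do not commute with each other, so no crossing edge is rigid.

We claim that $\rho_1\in G$. Suppose not, so that also $\rho_2\notin G$. On an edge that is not crossing, $\rho_1$ agrees with $1$ or with $\rho_1\rho_2$. Let $vw$ be crossing. The group $G_w$ does not fix $e_1$, since otherwise both rows of $r$ would lie in $\calA_w$. It fixes $e_2$ and does not contain $\rho_1$, so $\rho_1\rho_3\in G_w$ and $z_w=0$. Symmetrically, $z_v=0$. So $\rho_1$ agrees with $\rho_1\rho_3\in G$ on $v$ and $w$. Lemma~\ref{lem:lin}~\textit{iv} now gives a contradiction. Thus $\rho_1$ and $\rho_2$ lie in $G$, and they are independent.

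If $\rho_3\notin G$, then $G\cong D_4$ acts on $e_3$ by a character $\chi$ that is trivial on $\rho_1$ and $\rho_2$. Choose $v$ with $0\neq p_v\in\R e_1$, so that $G_v=\{1,\rho_2\}$, and apply Lemma~\ref{lem:lin}~\textit{ii} to $f(gv)=ge_3$. We get $s=1$ if $\chi$ is trivial, and $s=r_{11}^2-r_{12}^2$ otherwise. Both elements are central in $C(H_2^+)$. If $\rho_3\in G$ is not independent of $\rho_1$, then $s$ commutes with $r$ by $(*)$. If it is independent of $\rho_1$, then $X$ is an octahedron without rigid edges. In every case, $C(\Qut(X))$ is a quotient of the algebra stated in \textit{v}.

Conversely, work over that algebra, with $s$ as just described. For $v,w$ in the same orbit, write $p_v=\epsilon ae_i$ and $p_w=\eta ae_j$ with $a\geq0$ and $\epsilon,\eta=\pm1$, and set
\begin{equation}\label{eq:hyp}
u_{vw}=\tfrac12(r_{ij}^2+\epsilon\eta r_{ij})\cdot\tfrac12(1+\operatorname{sgn}(z_vz_w)s).
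\end{equation}
The first factor is omitted if $p_v=0$, and the second if $z_v=0$. With zeros between different orbits, this is a magic unitary.

Suppose that $u_{vw}u_{v'w'}\neq0$. The first factors are entries of the action of $H_2^+$ on a square, so some $g\in D_4$ maps $(p_v,p_{v'})$ to $(p_w,p_{w'})$. The second factors give a sign $\delta$ with $(z_w,z_{w'})=\delta(z_v,z_{v'})$. If $\rho_3\notin G$, choose $\delta$ with $u_{vw}u_{v'w'}(1+\delta s)\neq0$; then we may take $\chi(g)=\delta$. In all cases $(g,\delta)\in G$, so types are preserved. A rigid edge is not crossing, so its two rows lie in the algebra generated by $s$ and one row of $r$. This algebra is commutative except in the free product case, which has no rigid edges. Hence \eqref{eq:hyp} is a quantum automorphism with $q=r\oplus s$, which proves \textit{v}.
\end{proof}

The theorem also covers decorated cycles. Joining a vertex of a new colour to every vertex of a cycle gives a $3$-connected planar graph with the same quantum automorphism group.

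\section{Quantum automorphism groups of connected planar graphs}\label{sec:conn}

From now on, $X$ is a planar graph without rigid edges, and $u$ is the fundamental representation of $\Qut(X)$. Let $B\subseteq V(X)$ be a union of colour classes such that every component of $X-B$ has at most two neighbours. We partition $V(X)\setminus B$ into sets $P_\alpha$, $\alpha\in\Omega$, in one of two ways: into components, or by merging the components that have the same neighbourhood.

The neighbours of $P_\alpha$ are its \emph{poles}, and form a set $\partial\alpha\subseteq B$. We call $X_\alpha=X[P_\alpha\cup\partial\alpha]$ a \emph{piece}. If it has two poles $a,b$, we give $\Qut(X_\alpha)$ the sign $g_{aa}-g_{ab}$, where $g$ is the fundamental representation. Otherwise the sign is $1$. By Lemma~\ref{lem:orbits}, the sign differs from $1$ exactly when the piece is \emph{reversible}, meaning that an automorphism exchanges its poles.

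Let $D$ be the diagonal projection onto $V(X)\setminus B$. Lying in the same component of $X-B$ is the support of a high power $Q$ of $D+DA_XD$. The relation ``$x\in P_\alpha$ and $a\in\partial\alpha$'' is the support of $QA_X(I-D)$; call its indicator matrix $N$. Having the same neighbourhood can be read off entrywise from $NN^T$, $NJ$ and $JN^T$. So the indicator matrices of all these relations commute with $u$. As in \cite[Theorem~3.3]{FMP1}, it follows that
\[ h_{\alpha\beta}=\sum_{y'\in P_\beta}u_{xy'}=\sum_{x'\in P_\alpha}u_{x'y}\qquad(x\in P_\alpha,\ y\in P_\beta) \]
is independent of $x$ and $y$ and defines a magic unitary. Moreover, $h_{\alpha\beta}=0$ unless $|\partial\alpha|=|\partial\beta|$.

Consider the following relations on magic unitaries $k$ and $h$, indexed by $B$ and $\Omega$.
\begin{enumerate}[label=(H\arabic*)]
\item $k$ is a quantum automorphism of $X[B]$, and $h_{\alpha\beta}k_{ac}=0$ if exactly one of $a\in\partial\alpha$ and $c\in\partial\beta$ holds.
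\item $h_{\alpha\beta}$ commutes with $k_{ac}$ whenever $a\in\partial\alpha$.
\item $h_{\alpha\beta}=0$ unless $X_\alpha\cong X_\beta$. For $a\in\partial\alpha$, we have $h_{\alpha\beta}k_{ac}=0$ unless an isomorphism $X_\alpha\to X_\beta$ maps $a$ to $c$.
\end{enumerate}
Since $N$ commutes with $u$, the matrices $k=u|_B$ and $h$ satisfy (H1).

\begin{lemma}\label{lem:glue}
Suppose that $u|_B$ and $h$ satisfy \textup{(H2)}, and that the universal pair satisfying \textup{(H1)--(H3)} is the fundamental representation $k\oplus h$ of a quantum permutation group $\bbH$. Choose a representative $Z_i$ of each isomorphism class of pieces, and any isomorphisms $\phi_\alpha\colon X_\alpha\to Z_i$. If $Z_i$ has two poles, order them and transport the order by the $\phi_\alpha$. Put
\[ t_{\alpha\beta}=h_{\alpha\beta}(k_{ac}-k_{ad})\qquad\text{if }\partial\alpha=(a,b),\ \partial\beta=(c,d), \]
and $t_{\alpha\beta}=h_{\alpha\beta}$ otherwise. Then $t$ is a signed action, and $\Qut(X)$ is the signed product of the $\Qut(Z_i)$ by $\bbH$.
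\end{lemma}

\begin{proof}
By (H1) and (H2), $[h_{\alpha\beta}k_{ac}]_{a\in\partial\alpha,c\in\partial\beta}$ is a magic unitary over the corner with unit $h_{\alpha\beta}$. Together these blocks form a subrepresentation of $h\otimes k$. On pieces with two poles, $t$ is its restriction to the differences of the two poles. So $t$ is a signed action. We suppress the $\phi_\alpha$ from the notation. The sign relation of Construction~\ref{con:prod} then says that
\begin{equation}\label{eq:poles}
h_{\alpha\beta}g^{(\alpha)}_{ac}=h_{\alpha\beta}k_{ac}\qquad(a\in\partial\alpha,\ c\in\partial\beta).
\end{equation}

We first work in $C(\Qut(X))$. The projection $h_{\alpha\beta}$ commutes with every row of $u$ indexed by $X_\alpha$: by its definition for $P_\alpha$, and by (H2) for the poles. So $[h_{\alpha\beta}u_{xy}]$, with $x\in V(X_\alpha)$ and $y\in V(X_\beta)$, is a quantum isomorphism over the corner with unit $h_{\alpha\beta}$. Lemma~\ref{lem:orbits} gives (H3). For fixed $\alpha$ these corners are orthogonal with sum $1$, so
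\[ g^{(\alpha)}_{pq}=\sum_{\beta:\,X_\beta\cong X_\alpha}h_{\alpha\beta}\,u_{\phi_\alpha^{-1}(p),\phi_\beta^{-1}(q)} \]
is a quantum automorphism of $Z_i$. It commutes with the $h_{\alpha\beta}$ and satisfies \eqref{eq:poles}. This defines a $*$-homomorphism from the algebra of the signed product to $C(\Qut(X))$.

Conversely, in the signed product put $u_{ac}=k_{ac}$ on $B$, put $u_{xy}=h_{\alpha\beta}g^{(\alpha)}_{xy}$ for $x\in P_\alpha$ and $y\in P_\beta$, and let the other entries vanish. This is a colour-preserving magic unitary, and it preserves adjacency within $B$. Let $x\in P_\alpha$ and $y\in P_\beta$.

For $x'\in P_{\alpha'}$ and $y'\in P_{\beta'}$, the product $u_{xy}u_{x'y'}$ contains the factor $h_{\alpha\beta}h_{\alpha'\beta'}$. So it vanishes if exactly one of $\alpha=\alpha'$ and $\beta=\beta'$ holds. If neither holds, both pairs are non-edges. If both hold, the product is $h_{\alpha\beta}g^{(\alpha)}_{xy}g^{(\alpha)}_{x'y'}$, which vanishes when the types differ.

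For $a,c\in B$, the product $u_{xy}u_{ac}$ vanishes by (H1) if exactly one of $a\in\partial\alpha$ and $c\in\partial\beta$ holds. If neither holds, both pairs are non-edges. If both hold, the product is $h_{\alpha\beta}g^{(\alpha)}_{xy}g^{(\alpha)}_{ac}$ by \eqref{eq:poles}, which again vanishes when the types differ.

So $u$ is a quantum automorphism of $X$. The two homomorphisms are mutually inverse on generators, by \eqref{eq:poles} and $\sum_\beta h_{\alpha\beta}=1$. They respect the comultiplications because $u$ is a representation of the signed product.
\end{proof}

We now identify $\bbH$ in two situations. For $B=\emptyset$, the first gives the known formula for disjoint unions \cite{DKRSZ,Meu}.

\begin{proposition}\label{prop:bond}
Let $|B|\leq2$, let the $P_\alpha$ be the components of $X-B$, and let $n_i$ be the number of pieces isomorphic to $Z_i$.
\begin{enumerate}
\item If the vertices of $B$ have distinct colours, then $\Qut(X)$ is the free product of the $\Qut(Z_i)\fwr\bbS_{n_i}^+$.
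\item Suppose that an automorphism exchanges the vertices of $B=\{a,b\}$, and that each $P_\alpha$ with a pole contains a vertex adjacent to exactly one of $a,b$. Then $(\Qut(X),u_{aa}-u_{ab})$ is a mirror product of the $(\Qut(Z_i),s_i)\fwr\bbS_{m_i}^+$. Here $m_i=n_i$ if $Z_i$ is reversible or has no poles, and $m_i=n_i/2$ otherwise.
\end{enumerate}
\end{proposition}

\begin{proof}
In \textit{i}, $k$ is the identity and $\bbH$ is the free product of the $\bbS_{n_i}^+$. Apply Lemmas~\ref{lem:glue} and~\ref{lem:assoc}.

For \textit{ii}, put $p=k_{aa}=k_{bb}$ and $\sigma=2p-1$. Let $x\in P_\alpha$ be adjacent to $a$ only, say. If $u_{xy}p\neq0$, then $y$ is adjacent to $a$ only, and if $u_{xy}(1-p)\neq0$, then $y$ is adjacent to $b$ only. So one of these products vanishes, and $u_{xy}$ commutes with $p$. This gives (H2).

The relations (H1)--(H3) constrain the block of $h$ belonging to $Z_i$ as follows. If $Z_i$ has no poles, it is an arbitrary magic unitary. If $Z_i$ is reversible, it is a magic unitary commuting with $p$, and $t=\sigma h$ when we order all poles as $(a,b)$. Otherwise the class splits into two halves, exchanged by any automorphism that swaps $a$ and $b$. The block then has the form
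\[ \begin{pmatrix}p\kappa&(1-p)\kappa\\(1-p)\kappa'&p\kappa'\end{pmatrix}, \]
where $\kappa$ and $\kappa'$ are arbitrary magic unitaries commuting with $p$. Thus $\bbH$ is a mirror product. In the three cases, its factor is $\bbS_{m_i}^+$ on the mirror, $(\bbS_{m_i}^+\times\Z_2,\sigma)$ on the mirror with a perpendicular line, and $\bbS_{m_i}^+$ off the mirror. Apply Lemmas~\ref{lem:glue} and~\ref{lem:assoc} again.
\end{proof}

Now let $X$ be connected, and merge the components with the same neighbourhood. We identify $\alpha$ with $\partial\alpha$, a vertex or an edge of the torso $T$ of $B$, and decorate $T$ as follows. A vertex $a\in\Omega$ receives the isomorphism type of $X_a$ as an additional colour. The rigid edges are the edges in $\Omega$, and the orientation $(a,b)$ is coloured by the isomorphism type of $X_{ab}$ rooted at $a$.

\begin{proposition}\label{prop:torso}
In this situation, Lemma~\ref{lem:glue} applies with $\bbH=\Qut(T)$.
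\end{proposition}

\begin{proof}
Let $a\in\alpha$ and $\beta\neq\beta'$. By (H1), $h_{\alpha\beta}u_{ac}h_{\alpha\beta'}=0$ unless $c\in\beta\cap\beta'$, and there is at most one such $c$. The sum over all $c$ is $h_{\alpha\beta}h_{\alpha\beta'}=0$, so every term vanishes. Hence
\[ h_{\alpha\beta}u_{ac}=h_{\alpha\beta}u_{ac}h_{\alpha\beta}=u_{ac}h_{\alpha\beta}, \]
which is (H2).

Let $k$ and $h$ satisfy (H1)--(H3), and let $a\neq b$ and $c\neq d$. Inserting a row or a column of $h$ between the factors shows that $k_{ac}k_{bd}=0$ if exactly one of $ab$ and $cd$ lies in $\Omega$. If both do, say $\alpha=ab$ and $\beta=cd$, then
\[ k_{ac}k_{bd}=k_{ac}h_{\alpha\beta}k_{bd}=h_{\alpha\beta}k_{ac}, \]
because the diagonal entries of a $2\times2$ magic unitary are equal. This element is self-adjoint, so $k_{ac}$ and $k_{bd}$ commute. By (H3), it vanishes unless $(a,b)$ and $(c,d)$ have the same colour. Similarly, $k_{ac}=h_{ac}$ if both vertices lie in $\Omega$, and $k_{ac}=0$ if exactly one does. So $k$ is a quantum automorphism of $T$, and
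\[ h_{ac}=k_{ac},\qquad h_{ab,cd}=k_{ac}k_{bd}+k_{ad}k_{bc}. \]

Conversely, let $k$ be a quantum automorphism of $T$ and define $h$ by these formulas. The two rows of $k$ at a rigid edge commute, and so do the two columns. It follows that $h$ is a magic unitary satisfying (H1) and (H2), and the colours give (H3). Finally, only rigid edges contribute to the comultiplication of $k_{ac}k_{bd}$ when $ab$ is rigid, so $h$ is a representation of $\Qut(T)$.
\end{proof}

It remains to choose $B$.

\begin{lemma}\label{lem:core}
Let $X$ be connected with at least three vertices, and let $R$ be an $\Aut(X)$-invariant clique with $0\leq|R|\leq2$. There is a non-empty invariant set $B\supseteq R$ satisfying one of the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $|B|\leq2$, and no component of $X-B$ together with its neighbours covers $V(X)$. If $B=\{a,b\}$, then each component is avoided by some path from $a$ to $b$.
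\item The torso of $B$ is a cycle or a $3$-connected planar graph. Every component of $X-B$ has at most two neighbours, and none has neighbourhood $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that no set satisfies (a). If $R=\emptyset$, the centre of the block tree is then not a cut vertex, so it is a block $C$. If $R\neq\emptyset$, then $R$ is not a cut vertex, so it lies in a unique block $C$. In both cases $C$ is invariant. It is not a bridge, since the ends of a bridge would satisfy (a).

The bags of Tutte's decomposition of $C$ that contain $R$ form an invariant subtree, so $\Aut(X)$ fixes one of its nodes or edges. An invariant separating pair of $C$ containing $R$ would satisfy (a). So there is an invariant bag $B\supseteq R$ whose torso is a cycle or is $3$-connected. A component of $X-B$ either contains a component of $C-B$ and has the same two neighbours, or has a single neighbour. If its neighbourhood were $R$, then $R$ would satisfy (a).
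\end{proof}

These results combine into a single \emph{reduction step}. Colour $X$ by the orbits of $\Aut(X)$. Take $B=\emptyset$ if $X$ is disconnected, and take $B$ from Lemma~\ref{lem:core} otherwise. In case (b), apply Proposition~\ref{prop:torso}; the quantum group $\bbH$ is given by Theorem~\ref{thm:poly}. In the other cases, apply Proposition~\ref{prop:bond}, after the following modification if $B=\{a,b\}$ is a single orbit.

Consider the components in which every vertex is adjacent to both or neither of $a,b$, and delete their edges to $B$. These edges form a complete bipartite graph between unions of colour classes, so $\Qut(X)$ is unchanged. Such a component $P$ becomes a piece without poles, and $\Qut(X[P])=\Qut(X[P\cup\{a\}])$ in the original graph.

In every case, all pieces have fewer vertices than $X$.

\section{Calculations of Quantum Automorphism Groups}

\subsection{Planar graphs}

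We can now state the main result. Let $\calS$ be the smallest class of signed quantum groups that is closed under isomorphism, under rooted spherical products, and under $(\bbG,s)\mapsto(\bbG,s)\fwr\bbS_n^+$. It contains the trivial group, since a frame may be empty.

\begin{theorem}\label{thm:main}
Up to isomorphism, and for coloured or uncoloured graphs alike, the following hold.
\begin{enumerate}
\item The quantum vertex stabilisers of connected planar graphs are exactly the quantum groups underlying members of $\calS$.
\item The quantum automorphism groups of connected planar graphs are exactly the spherical products of members of $\calS$.
\item The quantum automorphism groups of planar graphs are exactly the finite free products of quantum groups $\bbG_j\fwr\bbS_{n_j}^+$, with each $\bbG_j$ as in \textit{ii}.
\end{enumerate}
\end{theorem}

A \emph{network} is a connected planar graph with a set $R$ of \emph{poles} that is a vertex or an edge, and is a union of colour classes. We sign its quantum automorphism group as we did for pieces. We will show that $\calS$ is exactly the class of these signed quantum groups. The next lemma explains why the exceptional quantum groups of Theorem~\ref{thm:poly} do not appear in the statement.

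\begin{lemma}\label{lem:elim}
In Proposition~\ref{prop:torso}, suppose that $T$ is a cycle or a $3$-connected planar graph, that $T$ has quantum symmetry, and that the signed quantum groups of the pieces lie in $\calS$. Then $(\Qut(X),1)\in\calS$. If an edge $ab$ of $T$ is an orbit of $\Aut(T)$, then also $(\Qut(X),u_{aa}-u_{ab})\in\calS$.
\end{lemma}

\begin{proof}
Add an apex to $T$ if it is a cycle, and realise it as in Theorem~\ref{thm:real}. Place each piece at the radial projection of its vertex or of the midpoint of its edge. Give each reversible piece the tangent line along its edge.

By Lemma~\ref{lem:assoc}, it suffices to build $\bbH=\Qut(T)$, together with its signed action on $\Omega$, from rooted frames by free products, mirror products and the operation $\fwr\bbS_n^+$. We go through the cases of Theorem~\ref{thm:poly}, with the notation of its proof.

In \textit{i} and \textit{ii} there are no rigid edges, and $\bbH$ is $1\fwr\bbS_4^+$, or $(\Z_2,\sigma)\fwr\bbS_4^+$, or $\Z_2\fwr\bbS_3^+$. The outer factor permutes the lines through the vertices. The inner group acts on the at most two pieces on one line, and this is a rooted frame.

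In \textit{iii}, call a set of indices a clique if the corresponding generators of $\Gamma$ commute. For each $\alpha\in\Omega$, the set $\bigcup_{v\in\alpha}J_v$ is a clique. Assign each orbit of pieces to a maximal clique $L$ containing this set. By \eqref{eq:cox}, $\bbH$ acts on the pieces assigned to $L$ as the classical group $\langle\rho_i:i\in L\rangle$. This is a frame rooted at a unit vector of $W_j$, for any $j\notin L$. For $i\in L$, a tangent line in the direction of $W_i$ gives it the sign $s_i$. Either the maximal cliques are disjoint and $\bbH$ is the free product of these groups, or, after renumbering, they are $\{1,3\}$ and $\{2,3\}$. In the latter case $\bbH$ is the mirror product amalgamating them over $s_3$.

In \textit{iv}, $K$ acts on the pieces along the equator and fixes $e_3$, while the free factor $\Z_2$ acts on the pieces at the apexes. Both are rooted frames.

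In \textit{v}, let $\Lambda$ be the set of pieces with a pole moved by $\rho_1$. They lie in $e_2^\perp$, so they form a frame for $\langle\rho_1\rangle$ rooted at $e_2$. If $\rho_3\in G$, they also form such a frame for $\langle\rho_1,\rho_3\rangle$. Choose $\pi\in G$ exchanging $e_1$ and $e_2$, and fixing $e_3$ if possible. Use $\pi$ to identify $\pi\Lambda$ with $\Lambda$ and to transport the $\phi_\alpha$. Since $r_{ij}=r_{ij}^2(r_{i1}+r_{i2})$, formula \eqref{eq:hyp} shows that the action on $\Lambda\sqcup\pi\Lambda$ is the one in Lemma~\ref{lem:assoc} for
\[ (\langle\rho_1,\rho_3\rangle,s)\fwr\bbS_2^+=H_2^+\times\Z_2 \]
in the direct product case, and for $\langle\rho_1\rangle\fwr\bbS_2^+=H_2^+$ otherwise. The remaining pieces sit at the at most two vertices on $\R e_3$. If $s=1$, they give free factors. If $s=r_{11}^2-r_{12}^2$, then $\pi$ exchanges them and we add one of them to $\Lambda$. In the other two cases they are permuted by a factor $\Z_2$, which is amalgamated over $s$ or is free.

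Finally, suppose that the edge $ab$ is an orbit. The square of every element of $G$ is a rotation fixing the plane spanned by $x_a$ and $x_b$, so it is trivial. Hence $G$ is diagonalisable and we are in case \textit{iii}. Since $G$ fixes $x_a+x_b\neq0$, we have $m=2$. Also $J_a=\{i\}$ for some $i$, so $u_{aa}-u_{ab}=s_i$. The free product above, with this sign, is a mirror product.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Every graph gives a quantum group of the stated form.} We first show that the signed quantum group of a network $(X,R)$ lies in $\calS$, by induction on the number of vertices. For at most two vertices, use an empty frame. Otherwise perform the reduction step with $B\supseteq R$.

Joining the two poles of a piece does not change its signed quantum group, and gives a minor of $X$. So every piece with poles has the signed quantum group of a smaller network. So does a piece $P$ without poles, namely that of $X[P\cup\{a\}]$. By induction, all of these lie in $\calS$.

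In case (a) we conclude by Proposition~\ref{prop:bond}. In case (b), if the torso has quantum symmetry, we conclude by Lemma~\ref{lem:elim}. If it does not, then $\bbH$ is a finite subgroup of $O(3)$. Placing the pieces as in the proof of that lemma shows that $\Qut(X)$ is a spherical product. It is rooted, with the correct sign, at the point corresponding to $R$, which carries no piece.

This gives one inclusion in \textit{i}. The same step with $R=\emptyset$ gives it in \textit{ii}, because a member of $\calS$ is a spherical product by the trivial group. Proposition~\ref{prop:bond} with $B=\emptyset$ gives it in \textit{iii}.

\smallskip
\emph{Every quantum group of the stated form occurs.} Let $Z$ be a network realising $(\bbG,s)$. Form $Z'$ by joining a vertex of a new colour to the poles and making it the only pole. Then $Z'$ realises $(\bbG,1)$. If $s\neq1$, with poles $a,b$, form $Z''$ by adding a path $aa'b'b$, where $a'$ and $b'$ share a new colour and become the poles. Then $Z''$ realises $(\bbG,s)$. In both cases, deleting the new poles leaves a connected graph.

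Identify the poles of $n$ copies of $Z'$ if $s=1$, or of $Z''$ if $s\neq1$. By Proposition~\ref{prop:bond}, the resulting network realises $(\bbG,s)\fwr\bbS_n^+$.

Now consider a frame with group $G$, and treat its root, if any, as one more point. Keep the points without lines. Replace each point with a line by the two points of the sphere at distance $\varepsilon$ from it along that line. Add further orbits so that the convex hull is three-dimensional. Choose a new point with trivial stabiliser, and add the orbits of three points at distance $\varepsilon$ from it. For small $\varepsilon$, the closed caps of radius $\varepsilon$ are disjoint and contain no other chosen points. So each pair spans an edge of the convex hull, and each translate of the triple spans a face.

Let $T$ be the graph of the hull, with a vertex of degree three inserted into each of these triangular faces. It is planar and $3$-connected. Give one colour to the vertices arising from each orbit of the frame, and its own colour to every other $G$-orbit. Any automorphism of $T$, composed with a suitable element of $G$, fixes an inserted vertex and hence its three neighbours. It is then the identity, by the uniqueness of the embedding of $T$. So $\Aut(T)=G$. An inserted vertex has trivial stabiliser, so there is no independent pair.

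Attach copies of the given networks, in the form $Z'$ at the kept points of $\Omega$ and in the form $Z''$ at the short edges of $\Omega$, using new colours away from the poles. The result is connected and planar. By Theorem~\ref{thm:poly} and Proposition~\ref{prop:torso}, its quantum automorphism group is the given spherical product. Since $Z''$ is reversible, the $\phi_\alpha$ can be chosen to match any orientation of the lines. If the frame is rooted, the vertex or edge at $o$ makes the graph a network with the required sign.

Thus every member of $\calS$ is realised by a network, and \textit{i} and \textit{ii} follow for coloured graphs. For \textit{iii}, take disjoint unions, with different colours for different $j$.

Finally, we remove the colours. Number them $1,2,\dots$, and attach to each vertex of colour $c$ three pendant paths, of lengths $3c$, $3c+1$ and $3c+2$. The old vertices are those of degree at least three, so automorphisms of the uncoloured graph preserve the old colour classes. They also preserve the set of $l$-th vertices on the paths of any given length. By Lemma~\ref{lem:orbits}, quantum automorphisms preserve these sets too. Consecutive sets along the paths are joined by perfect matchings, so the corresponding blocks of the magic unitary are equal. The quantum automorphism group and the stabilisers of old vertices are therefore unchanged.
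\end{proof}

For example, joining two vertices by $n\geq3$ internally disjoint paths of length three gives a biconnected planar graph with quantum automorphism group $(\Z_2,\sigma)\fwr\bbS_n^+=\bbS_n^+\times\Z_2$. With paths of length two, the reduction step deletes all edges, and we obtain $\bbS_n^+*\Z_2$ instead.

\subsection{Quantum symmetry}

\begin{theorem}\label{thm:schmidt}
A planar graph has quantum symmetry if and only if it has two non-trivial automorphisms with disjoint supports. This can be decided in polynomial time.
\end{theorem}

\begin{proof}
One direction is Schmidt's criterion. For the other, suppose that $X$ has no such pair. We show that $C(\Qut(X))$ is commutative by induction on $|V(X)|$, the case of at most two vertices being clear. Perform the reduction step with $R=\emptyset$.

A character of $C(\bbH)$ is a pair of permutations of $B$ and $\Omega$. Say that it \emph{touches} the vertices and pieces that it moves, and the pieces with a pole that it moves. By (H3), it extends to an automorphism of $X$ supported on the touched vertices and the sets $P_\alpha$ of touched pieces. So any two non-trivial characters touch something in common.

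This forces $\bbH$ to be classical. Indeed, for a torso, Theorem~\ref{thm:poly} would otherwise give an independent pair, and such a pair touches nothing in common. In Proposition~\ref{prop:bond}, call two pieces parallel if they are isomorphic by a map fixing each pole. There cannot be two disjoint pairs of parallel pieces. In part \textit{ii}, there is also no parallel pair without poles, because exchanging $a$ and $b$ need not touch it. So $\bbH$ is $S_n$ or $S_n\times\Z_2$ with $n\leq3$.

Let $N_\alpha$ be the group of automorphisms of $X_\alpha$ fixing each pole. Its elements extend to $X$ by the identity, so at most one $N_\alpha$ is non-trivial. If $N_\alpha$ is trivial, then $\Aut(X_\alpha)$ acts faithfully on the poles, so it has order at most two. By induction, the corresponding copy of $C(\Qut(X_\alpha))$ is generated by $s^{(\alpha)}=\sum_\beta t_{\alpha\beta}$. If this holds for all $\alpha$, then $C(\Qut(X))$ is generated by $C(\bbH)$, and we are done.

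Otherwise, let $N_\alpha$ be the non-trivial one. Then $\bbH$ fixes $\alpha$, and every non-trivial element of $\bbH$ must touch $\alpha$, hence exchange its poles. So $|\bbH|\leq2$, and $C(\bbH)$ is generated by $t_{\alpha\alpha}=s^{(\alpha)}$. Let $Z=X_\alpha$ if $|\bbH|=2$. If $\bbH$ is trivial, let $Z$ be $X_\alpha$ with distinct new colours on its poles. Then $g^{(\alpha)}$ is a quantum automorphism of $Z$ that generates $C(\Qut(X))$.

Every automorphism of $Z$ extends to $X$, and it extends by the identity if it fixes the poles. Of two automorphisms of $Z$ with disjoint supports, at most one moves the poles, so they have extensions with disjoint supports. Hence $Z$ has no such pair, and $C(\Qut(Z))$ is commutative by induction.

This argument is an algorithm. Each step finds two automorphisms with disjoint supports, or certifies commutativity, or passes to one smaller graph $Z$ with the same answer. A step needs the block tree, Tutte's decomposition \cite{HT}, polynomially many isomorphism tests for coloured planar graphs \cite{HW}, and a search through pairs of the at most $4|E(T)|$ automorphisms of a torso $T$. All of this takes polynomial time.
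\end{proof}

\subsection{Polyhedral graphs}

\begin{corollary}
The non-classical quantum automorphism groups of uncoloured $3$-connected planar graphs are exactly those in \eqref{eq:list}.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:poly}. In case \textit{iii}, if $m=3$ and some $\rho_i$ is independent of both others, then $X$ is a bipyramid. This is impossible, as an uncoloured bipyramid has a non-abelian automorphism group. So only $\Z_2*\Z_2$ and $(\Z_2*\Z_2)\times\Z_2$ remain. The uncoloured octahedron falls under \textit{ii}, which excludes $D_4*\Z_2$ in \textit{iv} and $H_2^+*\Z_2$ in \textit{v}.

In the order of \eqref{eq:list}, examples are the tetrahedron, the cube, the octahedron, the square pyramid, the cube with pyramids on two opposite faces, the join of $K_2$ with a path on four vertices, the prism over $K_4$ minus an edge, and the bipyramid over an $n$-gon.
\end{proof}

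\end{document}
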